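\documentclass{elsart}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\begin{frontmatter}

\title{Hypergraphs with few lines:\\ a theorem of Chen and Chv\'atal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Chv\'atal proved that a hypergraph on $n$ vertices can have as
few as $c^{\sqrt{\ln n}}$ lines, none of which contains all the
vertices. We derive this from a single rule: integers $w<u<v$ form an
edge when $u$ and $v$ have the same $w$-th digit. We also prove a
matching lower bound and give a short proof of their estimate for
closure-lines.
\end{abstract}

\begin{keyword}
de Bruijn - Erd\H{o}s theorem \sep lines in hypergraphs \sep
extremal combinatorial problem
\end{keyword}

\end{frontmatter}

\section{Lines in metric spaces and hypergraphs}

Unless they are collinear, $n$ points in the plane span $n$ or more
lines; this is a special case of a theorem of de Bruijn and Erd\H{o}s
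\cite{DE48}. Chen and Chv\'atal \cite{CC} asked whether the same holds
in metric spaces, where three points count as collinear when one of
their three distances is the sum of the other two.

Since only the collinear triples matter, the question makes sense in any
{\em hypergraph\/}, that is, a finite set $X$ of {\em vertices\/} with a
family of subsets called {\em edges\/}. For distinct vertices $u$ and
$v$, the {\em line\/} $\overline{uv}$ is the union of $\{u,v\}$ and all
the edges that contain both $u$ and $v$. A line is {\em universal\/} if
it equals $X$. As in \cite{CC}, we write $m(n,k)$ for the minimum number
of lines over all $n$-vertex hypergraphs whose lines have size at most
$k$; thus $m(n,n-1)$ refers to hypergraphs with no universal line.

The main theorem of Chen and Chv\'atal \cite[Theorem 3]{CC} shows that
the answer for hypergraphs is negative by a wide margin: for suitable
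positive constants $c$ and $n_0$,
\begin{equation}\label{cc}
m(n,n-1)\le c^{\sqrt{\ln n}}\quad\mbox{whenever $n\ge n_0$.}
\end{equation}
This bound is quoted in \cite{ABC,Chv}, and we know of no earlier proof
other than the original one. Section~\ref{few} contains a complete proof
of (\ref{cc}). It uses nothing from the two later sections, which
determine the order of growth of $m(n,n-1)$ and simplify the last
theorem of \cite{CC}. Throughout, $\lg$ means $\log_2$.

\section{Hypergraphs with few lines}\label{few}

\begin{thm}\label{main}
$m(n,n-1)<4^{\lceil\sqrt{\lg n}\,\rceil}$ whenever $n\ge 3$.
\end{thm}

\begin{pf}
Put $a=2^{\lceil\sqrt{\lg n}\,\rceil}\ge 4$. The vertices are
$0,1,\ldots,n-1$, written in base $a$ as $v=\sum_{i\ge 0}v_ia^i$. Let
$\ell$ be the number of digits of $n-1$; since $n\le a^{\lg a}$, we have
$2^{\ell}\le a$. Let
\[
\mbox{three vertices $w<u<v$ form an edge if and only if $u_w=v_w$.}
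\]
Then, for all $u<v$,
\begin{equation}\label{line}
\overline{uv}\;=\;\{w<u:\,u_w=v_w\}\;\cup\;\{u\}\;\cup\;\{w>u:\,w_u=v_u\}.
\end{equation}

If $u\ge\ell$, this line misses precisely the positions where $u$ and
$v$ differ, which form one of the $2^{\ell}-1$ nonempty subsets of
$\{0,\ldots,\ell-1\}$.

For each $u<\ell$, formula (\ref{line}) allows at most $2^ua$ lines.
Each of them misses $a^u$ or $u+2$, since these are vertices greater
than $u$ with different $u$-th digits (they are $1$ and $2$ if $u=0$,
and otherwise $u+2<a^u<n$).

So no line is universal, and the number of lines is at most
\[
2^{\ell}-1+\sum_{u<\ell}2^ua\;=\;(2^{\ell}-1)(a+1)\;<\;a^2.\qquad\Box
\]
\end{pf}

Since $4^{\lceil\sqrt{\lg n}\,\rceil}<4\cdot 5.3^{\sqrt{\ln n}}$,
Theorem~\ref{main} gives (\ref{cc}) with $n_0=3$ and $c=22$, and it does
so with edges of size three.

The idea of a vertex that tests whether two strings agree in one
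position is due to Chen and Chv\'atal. Their construction
\cite[Lemma 2]{CC} has two kinds of vertices, positions and strings,
and three kinds of edges. It requires a set of strings selected to vary
in every position, and (\ref{cc}) is then deduced by an asymptotic
estimate with four auxiliary constants. Our choice of $a$ removes that
estimate, and a like choice would remove it from their proof too. The
rest of the simplification comes from letting each integer serve both
as a string and as a position, a device familiar from the graph of
Ackermann \cite{Ack} and Rado \cite{Rad}. It leaves one kind of vertex,
one rule for edges, one formula for lines, and nothing to select.

\section{The smallest number of lines}

The lower bound $m(n,n-1)\ge\lg n$ of \cite{CC} was raised to
$(2-o(1))\lg n$ by Aboulker, Bondy, Chen, Chiniforooshan, Chv\'atal,
and Miao \cite{ABC}; we are not aware of a later improvement. We will
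show that (\ref{cc}) is in fact best possible, apart from the value of
$c$.

The following lemma is known. It is a weak form of the bound on
interpolation degree by VC-dimension found by Gurvits \cite{Gur} and
Smolensky \cite{Smo}; see also \cite{MR}.

\begin{lem}\label{interpolate}
Every real function $f$ on a nonempty set $F\subseteq\{0,1\}^n$ is the
restriction of a polynomial of degree at most $\lg|F|$.
\end{lem}

\begin{pf}
We use induction on $|F|$. If $|F|=1$, a constant will do. Otherwise
some coordinate $z_i$ splits $F$ into nonempty parts $F_0$ and $F_1$,
labeled so that $|F_1|\le|F|/2$. Let $g$ be whichever of $z_i$ and
$1-z_i$ is $0$ on $F_0$ and $1$ on $F_1$. By induction, some polynomial
$p$ of degree at most $\lg|F|$ agrees with $f$ on $F_0$, and some
polynomial $q$ of degree at most $\lg|F|-1$ agrees with $f-p$ on $F_1$.
Then $p+gq$ agrees with $f$ on $F$. \hskip1em $\Box$
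\end{pf}

\begin{thm}\label{lower}
$m(n,n-1)\ge e^{-1/2}(\lg n)^{1/4}\,2^{\sqrt{\lg n}}-1$ whenever
$n\ge 3$.
\end{thm}

\begin{pf}
Take a hypergraph on an $n$-element set $X$ with $m$ lines, none of
them universal, and put $x=\lg(m+1)$ and $d=\lfloor x\rfloor$. Write
$\chi_S$ for the incidence vector of a subset $S$ of $X$. With the
convention $\overline{uu}=X$, all vertices $u,v,w$, distinct or not,
satisfy
\begin{equation}\label{symmetry}
\chi_{\overline{uv}}(w)=\chi_{\overline{uw}}(v).
\end{equation}
(This symmetry also underlies the lower bounds in \cite{CC,ABC}.)

By Lemma~\ref{interpolate}, some polynomial $p$ of degree at most $d$
has $p(\chi_X)=1$ and $p(\chi_L)=0$ for all $m$ lines $L$. For a fixed
vertex $u$, the function $v\mapsto p(\chi_{\overline{uv}})$ is
therefore $\chi_{\{u\}}$. By (\ref{symmetry}), a monomial
$\prod_{w\in W}z_w$ of $p$ contributes to this function a multiple of
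\[
v\;\mapsto\;\prod_{w\in W}\chi_{\overline{uw}}(v),
\]
which is the incidence vector of an intersection of at most $d$ lines
(the intersection of no lines being $X$). Hence the incidence vectors
of such intersections span $\mathbb{R}^X$, and so
\[
n\;\le\;\sum_{i=0}^{d}\binom{m}{i}.
\]

Put $s=\sqrt{\lg n}$. The sum is at most $(m+1)^d$, and so $s\le x$.
Since $1\le d\le x\le m$, the sum is also at most
$(em/d)^d\le(em/x)^x$, and so
\[
s^2\;\le\;x\left(x-\lg\frac{x}{e}\right)
\;\le\;\left(x-\frac12\lg\frac{x}{e}\right)^2.
\]
It follows that $x\ge s+\frac12\lg(x/e)\ge s+\frac12\lg(s/e)$, which
means $m+1\ge 2^s\sqrt{s/e}$. \hskip1em $\Box$
\end{pf}

The rule of Section~\ref{few} attains this bound up to a constant
factor once leading zeros are written as blanks. (The upper bound below
can also be obtained by optimizing the parameters in
\cite[Lemma 2]{CC}.)

\begin{thm}\label{order}
$m(n,n-1)=\Theta\bigl((\lg n)^{1/4}\,2^{\sqrt{\lg n}}\,\bigr)$.
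\end{thm}

\begin{pf}
In view of Theorem~\ref{lower}, only the upper bound needs proof. Put
$s=\sqrt{\lg n}$ and $a=\lceil 2^s/\sqrt{s}\,\rceil$, and let $\ell$ be
the number of digits of $n-1$ in base $a$. For large $n$, we have
$a\ge 4$ and
\[
\ell\;\le\;\frac{s^2}{s-\frac12\lg s}+1\;\le\;s+\frac12\lg s+2\;\le\;a.
\]
Define edges as in the proof of Theorem~\ref{main}, except that $v_i$
is now a blank symbol $*$ whenever $i\ge 1$ and $v<a^i$. Formula
(\ref{line}) still holds. For the same reasons as before, no line is
universal and the pairs with $\ell\le u<v$ give fewer than $2^{\ell}$
lines.

Now fix $u<\ell$ and consider the lines $\overline{uv}$ with $v>u$. As
$u<a$, we have $u_w=*$ for all $w\ge 1$. If $v_u\ne *$, then none of
$v_1,\ldots,v_{u-1}$ is blank, and so $\overline{uv}-\{0\}$ is
determined by $v_u$. If $v_u=*$, then $\overline{uv}-\{0\}$ is
determined by the number of digits of $v$. Thus $u$ accounts for at
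most $2(a+\ell)\le 4a$ lines, and the total is at most
$2^{\ell}+4\ell a=O(2^s\sqrt{s}\,)$. \hskip1em $\Box$
\end{pf}

In particular, (\ref{cc}) holds for some $n_0$ if and only if
$c>e^{\sqrt{\ln 2}}$. These are exactly the constants allowed by the
proof in \cite{CC}.

\section{Closure-lines in hypergraphs}

A set of vertices is {\em affinely closed\/} if it contains each edge
that it meets in two or more vertices. The {\em closure-line\/} of
distinct vertices $u$ and $v$ is the smallest affinely closed set
containing both. Let $\overline{m}(n,k)$ be defined like $m(n,k)$, with
closure-lines in place of lines.

Chen and Chv\'atal \cite[Theorem 9]{CC} determined $\overline{m}(n,k)$
up to an unspecified constant factor. They use induction on $n$, the
packing theorem of Erd\H{o}s and Hanani, and an optimal edge-coloring
of a complete graph. We keep their lower bound and their idea of
splitting the vertices into groups of size proportional to $k$.
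Indexing the groups by the points of an affine space over
$\mathbb{F}_3$ makes all three tools unnecessary. Apart from the edges
inside the groups, the hypergraph is a blow-up of a Steiner triple
system, a standard object in extremal set theory (see, for instance,
\cite{Liu}).

\begin{thm}\label{closure}
If $n\ge k\ge 2$, then
\[
\frac{n(n-1)}{k(k-1)}\;\le\;\overline{m}(n,k)\;\le\;
64\cdot\frac{n(n-1)}{k(k-1)}.
\]
\end{thm}

\begin{pf}
The closure-lines cover all $\binom{n}{2}$ pairs of vertices and each
covers at most $\binom{k}{2}$ of them, which gives the lower bound. For
$k\le 8$, the hypergraph without edges gives the upper bound.

For $k\ge 9$, put $r=\lfloor k/3\rfloor$, so that $r\ge 3$ and
$r\ge k/4$. Let $q=3^d$ be the least power of $3$ with $qr\ge n$. Then
$3\le q<3n/r\le n$, and so there is a map $\pi$ from a set of $n$
vertices onto $\mathbb{F}_3^{\,d}$ that takes no value more than $r$
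times. Let three distinct vertices $u,v,w$ form an edge if and only if
\[
\pi(u)+\pi(v)+\pi(w)=0.
\]

Given distinct vertices $u$ and $v$, put $x=\pi(u)$, $y=\pi(v)$,
$z=-x-y$, and $T=\{x,y,z\}$. We claim that their closure-line is
$\pi^{-1}(T)$. This set is affinely closed, since $-b-b'\in T$ for all
$b,b'\in T$, equal or not. Conversely, an affinely closed set that
contains $u$ and $v$ contains $\pi^{-1}(z)$. If $x=y$, this is all of
$\pi^{-1}(T)$. Otherwise $x,y,z$ are distinct; with $w$ any vertex of
$\pi^{-1}(z)$, the pair $v,w$ brings in $\pi^{-1}(x)$ and the pair
$u,w$ brings in $\pi^{-1}(y)$.

So each closure-line has at most $3r\le k$ vertices. As $T$ is a point
or an affine line of $\mathbb{F}_3^{\,d}$, the number of closure-lines
is at most
\[
q+\frac13\binom{q}{2}\;\le\;\frac{4q^2}{9}\;<\;\frac{4n^2}{r^2}
\;\le\;\frac{64n^2}{k^2}\;\le\;64\cdot\frac{n(n-1)}{k(k-1)}.\qquad\Box
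\]
\end{pf}

\end{document}
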